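\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Set-up}

\begin{document}

\title{On non-dicriticality of dlt foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that dlt foliated triples are non-dicritical in every dimension. For co-rank one foliations on threefolds this is a theorem of Cascini and Spicer. Our proof works in any rank, on any normal variety, and without algebraic integrability.

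It replaces the minimal model program by Bergman kernels along the leaves, and it produces holomorphic first integrals along the centers of non-invariant divisors.

As an application, a canonical foliation is non-dicritical whenever it has a reduction of singularities. In particular, this holds for all canonical foliations pulled back from varieties of dimension at most three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are complex and quasi-projective.

A singularity of a foliation is dicritical when too many leaves run into it, as the lines through the origin do in $\Cc^2$. In birational terms, a foliation $\Ff$ of co-rank $q$ on a normal variety $X$ is \emph{non-dicritical} if every divisor over $X$ whose center has dimension less than $q$ is invariant. This property governs the existence of separatrices, and it is an essential input in the minimal model program for foliated threefolds \cite{CS21}.

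The singularities of that program, however, are defined by discrepancies. One expects the dlt and the canonical ones to be non-dicritical. In rank at least two, the known proofs rely on low dimension, on algebraic leaves, or on a torus action. We settle the dlt case in general.

\medskip

\noindent\textbf{Dlt foliations}. Our main theorem is the following.

\begin{thm}\label{thm: dlt}
Let $(X,\Ff,B)$ be a dlt foliated triple of any dimension and any rank. Then $\Ff$ is non-dicritical. Moreover, the center of every non-invariant divisor over $X$ contains a point near which $\Ff$ has a holomorphic first integral with values in $\Cc^q$.
\end{thm}

The dlt condition is given in Definition \ref{defn: dlt}. It is satisfied by every F-dlt pair of co-rank one in the sense of \cite{CS21}, and it imposes nothing on invariant divisors. We do not assume that $X$ is klt or $\mathbb Q$-factorial. The closest earlier results are these.
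\begin{enumerate}
\item In rank one, the non-dicriticality of canonical singularities is due to McQuillan and Panazzolo \cite[Corollary III.i.4]{MP13}.
\item For dlt triples of co-rank one on threefolds, non-dicriticality is \cite[Theorem 11.3]{CS21}. Its proof uses the minimal model program for foliated threefolds. In higher dimension, that program was recently developed for smooth co-rank one foliations \cite{CS26b}.
\item The algebraically integrable case is treated in \cite{CHLX23}, building on \cite{ACSS21}, and the toric case in \cite{CC23}.
\end{enumerate}

\medskip

\noindent\textbf{First integrals}. We call $\Ff$ \emph{strongly non-dicritical} if it satisfies the second conclusion of Theorem \ref{thm: dlt}. The theorem follows from a local statement, which says that this property descends along birational morphisms.

\begin{thm}\label{thm: descent}
Let $(X,\Ff,B)$ be a foliated triple such that $\Ff$ has a strongly non-dicritical model. Let $Z\subset X$ be the center of a non-invariant divisor over $X$. Assume that $a(E,\Ff,B)>-1$ for every non-invariant divisor $E$ over $X$ whose center contains $Z$. Then there is a point $x\in Z$ such that:
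\begin{enumerate}
\item $\Ff$ has a holomorphic first integral near $x$. In particular, $\dim Z\geq q$.
\item $K_X+B$ is $\Rr$-Cartier near $x$, and $(X,B)$ is klt near $x$.
\end{enumerate}
\end{thm}

\medskip

\noindent\textbf{Canonical foliations}. Taking $B=0$, we obtain:

\begin{thm}\label{thm: canonical}
Let $\Ff$ be a canonical foliation on a normal variety $X$. Then $\Ff$ is strongly non-dicritical in each of the following cases.
\begin{enumerate}
\item $\Ff$ has a strongly non-dicritical model, for example a model with simple singularities of co-rank one.
\item $\Ff$ is the pullback, by a dominant rational map, of a foliation on a variety of dimension at most $3$.
\end{enumerate}
\end{thm}

We do not prove that every canonical foliation is non-dicritical. A resolution is part of the definition of dlt, but not of canonical, and we do not construct one. See \cite{CS26a} for the problem of reduction of singularities.

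\medskip

\noindent\textit{Idea of the proof of Theorem \ref{thm: descent}}. A local trivialization of $K_{\Ff}+B$ gives a measure on each leaf. The logarithms of the corresponding Bergman kernels form a plurisubharmonic function $u$ on $X$. This step follows Brunella's work on the leafwise Poincar\'e metric \cite{Bru03}, and combines Ilyashenko's covering tubes \cite{Ily72} with a theorem of Berndtsson \cite{Ber06}.

The main observation is that, if $u(x)>-\infty$, then only one leaf can run into $x$. Indeed, each such leaf computes the same number $u(x)$. The derivative of this number with respect to the weight is a non-zero measure carried by the leaf, so it determines the leaf.

To show that $u(x)>-\infty$, we solve a $\bar\partial$-equation on a leaf, using a weight whose non-klt locus has a compact connected component. We find the weight by cutting down non-klt centers as in \cite{AS95}. A center that is not algebraic can be cut down at arbitrarily small cost, by the dimension count that underlies the algebraicity theorems of Bost \cite{Bos01} and Bogomolov--McQuillan \cite{BM16}.

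\medskip

\noindent\textit{Structure of the paper}. Section \ref{sec: prelim} contains the definitions and the analytic results that we quote. Section \ref{sec: generic} studies algebraic subvarieties of a very general leaf. Section \ref{sec: bergman} constructs $u$, and Section \ref{sec: weight} shows that it is finite at a suitable point of $Z$. The theorems above are proved in Section \ref{sec: proofs}.

\section{Preliminaries}\label{sec: prelim}

Our terminology for pairs is that of \cite{KM98}. In particular, the exceptional locus of a log resolution is a divisor. We abbreviate plurisubharmonic to psh, and we allow a psh function to be identically $-\infty$.

\subsection{Foliations}

A \emph{foliation} on a normal variety $X$ of dimension $n$ is a saturated subsheaf $\Ff\subset T_X$ closed under the Lie bracket. We write $r$ for its rank, $q=n-r$ for its co-rank, and $K_{\Ff}$ for a divisor with $\Oo_X(-K_{\Ff})\cong\det\Ff$. Let $X^\circ$ be the open set where $X$ is smooth and $\Ff$ is a subbundle. Its complement has codimension at least $2$. On $X^\circ$ we have foliation charts, plaques and leaves. We will often use that a leaf meets a chart in countably many plaques. The induced foliation on a birational model $Y$ is denoted by $\Ff_Y$.

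\begin{defn}
Let $V\subset X$ be an irreducible subvariety that meets $X^\circ$. We say that $V$ is \emph{tangent} if $T_V\subset\Ff$ at a general point of $V$. We say that $V$ is \emph{transverse} at a smooth point $y\in V\cap X^\circ$ if $T_yV+\Ff_y=T_yX$.
\end{defn}

If $V$ is tangent, then its germ at any point of $X^\circ$ lies in a plaque, and $V\cap X^\circ$ lies in one leaf. Conversely, $V$ is tangent if a non-empty analytic open subset of $V$ lies in a leaf.

\begin{defn}
A \emph{foliated triple} $(X,\Ff,B)$ is a foliation $\Ff$ on a normal variety $X$ together with an $\Rr$-divisor $B\geq0$ such that $K_{\Ff}+B$ is $\Rr$-Cartier. For a birational morphism $\pi:Y\to X$ with $Y$ normal, we define $B_Y$ by
$$K_{\Ff_Y}+B_Y=\pi^*(K_{\Ff}+B).$$
The \emph{discrepancy} $a(E,\Ff,B)$ of a prime divisor $E\subset Y$ is minus its coefficient in $B_Y$. We use the same notation when $B$ is not effective. We call $E$ \emph{invariant} if $\Ff_Y\subset T_E$ at a general point of $E$. Thus $E$ is non-invariant exactly when it is transverse at a general point. We call $\Ff$ \emph{canonical} if $K_{\Ff}$ is $\mathbb Q$-Cartier and $a(E,\Ff,0)\geq0$ for all $E$.
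\end{defn}

If $r=0$, then every divisor is invariant and our theorems are empty.

\subsection{Non-dicritical models}

\begin{defn}
A \emph{first integral} of $\Ff$ near $x\in X$ is a holomorphic map $f$ from a connected analytic neighborhood of $x$ to $\Cc^q$, of generic rank $q$, such that $df$ vanishes on $\Ff$. We call $\Ff$ \emph{strongly non-dicritical} if the center of every non-invariant divisor over $X$ contains a point near which $\Ff$ has a first integral. A \emph{strongly non-dicritical model} of $\Ff$ is a proper birational morphism $Y\to X$ such that $Y$ is normal and $\Ff_Y$ is strongly non-dicritical.
\end{defn}

\begin{lem}\label{lem: basic}
Let $\Ff$ be strongly non-dicritical, and let $E$ be a non-invariant divisor over $X$ with center $Z$.
\begin{enumerate}
\item $\Ff_Y$ is strongly non-dicritical for every proper birational morphism $Y\to X$ with $Y$ normal.
\item $\dim Z\geq q$. Hence $\Ff$ is non-dicritical.
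\item If $X$ is smooth, then $Z$ meets $X^\circ$ and is transverse at a general point, and $a(E,\Ff,\Delta)=a(E,X,\Delta)$ for every $\Rr$-divisor $\Delta$.
\end{enumerate}
\end{lem}
\begin{proof}
First integrals pull back, which gives (1).

Let $f$ be a first integral near a point of $Z$, and let $\pi:Y\to X$ be a resolution on which $E$ appears. Near a general point of $E$, every plaque meets $E$, and $f\circ\pi$ is constant on plaques. So $(f\circ\pi)|_E$ has generic rank $q$. Hence $f|_Z$ has rank $q$ on a non-empty open set, which gives (2).

If $X$ is smooth, then at the points of this open set $f$ is a submersion defining $\Ff$, and $Z$ is transverse. Likewise $f\circ\pi$ is a submersion defining $\Ff_Y$ at general points of $E$ above them. The form $df_1\wedge\dots\wedge df_q$ identifies $K_{\Ff}$ with $K_X$ and $K_{\Ff_Y}$ with $K_Y$ at these points. This gives (3).
\end{proof}

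Conversely, by the Frobenius theorem, a foliation on a smooth variety $X$ is strongly non-dicritical if every divisor with center in $X\setminus X^\circ$ is invariant.

\begin{lem}\label{lem: models}
\begin{enumerate}
\item A co-rank one foliation with simple singularities on a smooth variety is strongly non-dicritical.
\item If $\Ff$ is the pullback of a foliation $\Ff'$ by a dominant rational map $X\dashrightarrow X'$ with $\dim X'\leq3$, then $\Ff$ has a strongly non-dicritical model.
\end{enumerate}
\end{lem}
\begin{proof}
(1) This is well known. At a simple singular point \cite{Can04}, the foliation is defined in formal coordinates by one of the forms
$$\sum_{i=1}^l\lambda_i\frac{dx_i}{x_i},\qquad\sum_{i=1}^kp_i\frac{dx_i}{x_i}+\psi(x_1^{p_1}\cdots x_k^{p_k})\sum_{i=2}^l\lambda_i\frac{dx_i}{x_i}.$$
Here $1\leq k\leq l$, the $p_i$ are positive integers, $\psi\neq0$, $\psi(0)=0$, and the $\lambda_i$ satisfy no non-trivial relation with non-negative integer coefficients. Let $E$ be a divisor with center in the singular locus. Then some $x_i$ vanishes along $E$, so the pullback of the form has a logarithmic pole along $E$ with non-zero residue. Thus $E$ is invariant.

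(2) We may assume that $X'$ is projective and $\Ff'$ is strongly non-dicritical. This is clear if $\Ff'=0$ or $\Ff'=T_{X'}$. In rank one, \cite{Sei68} and \cite{MP13} give a model over which every exceptional divisor is invariant. In rank two on a threefold, \cite{Can04} gives a model with simple singularities.

Let $Y\to X$ be a resolution on which the map to $X'$ is a morphism, and let $E$ be a non-invariant divisor over $Y$. Let $Z'\subset X'$ be the closure of the image of its center. The restriction of $\ord_E$ to $\Cc(X')$ is either trivial, in which case $Z'=X'$, or a multiple of $\ord_{E'}$ for a divisor $E'$ with center $Z'$. In the second case, take a disc in a leaf that crosses $E$ at a general point. Its image is a disc in a leaf that meets $E'$ at a general point and is not contained in $E'$. So $E'$ is non-invariant.

In both cases $\Ff'$ has first integrals near the points of a non-empty analytic open subset of $Z'$. This subset meets the image of the center of $E$, and we pull back a first integral.
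\end{proof}

\begin{defn}\label{defn: dlt}
A foliated triple $(X,\Ff,B)$ is \emph{dlt} if the coefficients of $B$ are at most $1$ and there is a log resolution $\pi:Y\to X$ of $(X,B)$ such that
\begin{enumerate}
\item $\Ff_Y$ is strongly non-dicritical, and
\item $a(E,\Ff,B)>-1$ for every non-invariant $\pi$-exceptional divisor $E$.
\end{enumerate}
\end{defn}

An F-dlt pair of co-rank one \cite{CS21} has, by definition, a log resolution that satisfies (2) and on which the foliation has simple singularities. So it is dlt by Lemma \ref{lem: models}(1).

\subsection{Analytic results}

We write $d\lambda$ for the Lebesgue measure and $\mathbb D$ for the unit disc.

\begin{thm}\label{thm: analytic}
\begin{enumerate}
\item \textup{(Cartan--Thullen, Oka; see \cite{JP00})} The maximal Riemann domain over $\Cc^m$ to which finitely many holomorphic germs continue simultaneously is Stein.
\item \textup{(\cite{GZ15})} Let $\Uu$ be a Stein manifold with a local biholomorphism $(t,z):\Uu\to\mathbb D\times\Cc^r$, and let $\chi$ be a smooth psh function on $\Uu$. Every holomorphic function $g$ on $\{t=0\}$ has a holomorphic extension $G$ to $\Uu$ with
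$$\frac1\pi\int_{\Uu}|G|^2e^{-\chi}d\lambda\leq\int_{\{t=0\}}|g|^2e^{-\chi}d\lambda.$$
\item \textup{(\cite{GR56})} On a normal complex space, a psh function defined outside a nowhere dense analytic subset extends to a psh function if it is locally bounded above, or if the subset has codimension at least $2$.
\item \textup{(\cite{Dem82})} Let $L$ be a connected Stein manifold with a K\"ahler form $\omega$. Let $d\mu$ be a measure that is locally $e^{-\chi}d\lambda$ with $\chi$ pluriharmonic, and let $\psi\not\equiv-\infty$ be psh with $i\partial\bar\partial\psi\geq\omega$. If $\rho$ is a smooth function with $\int_L|\bar\partial\rho|^2_\omega e^{-\psi}d\mu<\infty$, then there is a function $v$ with $\bar\partial v=\bar\partial\rho$ and $\int_L|v|^2e^{-\psi}d\mu<\infty$.
\end{enumerate}
\end{thm}

\section{Transversally generic points}\label{sec: generic}

In this section $Y$ is smooth and $\Ff_Y$ is strongly non-dicritical. We fix a countable algebraically closed field $k_0\subset\Cc$ over which $Y$ and $\Ff_Y$ are defined. For a closed point $y\in Y$, let $\overline y$ be the smallest closed subvariety defined over $k_0$ that contains $y$. It is smooth at $y$.

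\begin{defn}
A point $y\in Y$ is \emph{transversally generic} if $y\in Y^\circ$ and $\overline y$ is transverse at $y$.
\end{defn}

\begin{lem}\label{lem: generic plaque}
Let $y$ be transversally generic, and let $\Pi$ be the germ of the plaque through $y$.
\begin{enumerate}
\item $\Pi$ lies in no proper subvariety of $Y$ defined over $k_0$.
\item Let $\Sigma$ be a simple normal crossing divisor defined over $k_0$. Then the components of $\Sigma$ through $y$ are non-invariant, and they cut out distinct coordinate hyperplanes on $\Pi$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $V$ be a subvariety defined over $k_0$. The points of $Y^\circ$ whose plaque lies in $V$ are cut out by the iterated derivatives of the equations of $V$ along $\Ff_Y$. So they form a closed set defined over $k_0$. If it contains $y$, then $V$ contains all plaques that meet $\overline y$. These fill a neighborhood of $y$, so $V=Y$.

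(2) Every stratum of $\Sigma$ through $y$ contains $\overline y$, so it is transverse at $y$.
\end{proof}

\begin{lem}\label{lem: propagation}
Let $V\subset Y$ be a complete tangent subvariety. If one point of $V$ is transversally generic, then all of them are.
\end{lem}
\begin{proof}
Let $y,y'\in V$ with $y$ transversally generic. We may assume that $V$ is a curve and that $Z':=\overline{y'}\neq Y$. By Lemma \ref{lem: basic}(3), it suffices to show that $Z'$ is the center of a non-invariant divisor.

Spread out the normalization of $V$ over $k_0$. We get a smooth family of connected curves $\mathcal C\to S$ over a smooth variety, with two sections, and a morphism $e:\mathcal C\to Y$. The fibers map onto tangent curves, and the two sections dominate $\overline y$ and $Z'$. The image of $de$ and $\Ff_Y$ span $T_Y$ at a general point of the first section, hence at a general point of $\mathcal C$.

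Choose local coordinates $(t,s)$ on $\mathcal C$, with $s$ coming from $S$, in which the second section is $\{t=0\}$. Let $\zeta_1,\dots,\zeta_l$ be vector fields that generate $\Ff_Y$ near the image of this chart. For small $a\in\Cc^l$, set
$$\Psi(t,s,a):=\exp(ta_1\zeta_1)\circ\dots\circ\exp(ta_l\zeta_l)\big(e(t,s)\big).$$
This map has generic rank $n$, and the image of $\{t=0\}$ is Zariski dense in $Z'$. For fixed $(s,a)$ and small $t\neq0$, the points $\Psi(t,s,a)$ lie in one leaf.

Consider the vanishing order along $\{t=0\}$ of the pullback by $\Psi$ of a local generator of $K_Y$. It is finite. If $Z'$ has codimension at least $2$, we blow up its smooth part. Near a general point of $\{t=0\}$, the map $\Psi$ lifts to the blow-up, and the vanishing order strictly drops. We repeat this with the Zariski closure of the new image of $\{t=0\}$. After finitely many steps, this closure is a divisor $E$ with center $Z'$ on $Y$.

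A general arc $t\mapsto\Psi(t,s,a)$ is now tangent to the foliation, meets $E$ at a point where the foliation is regular, and is not contained in $E$. So $E$ is non-invariant.
\end{proof}

The next lemma is a variant of the maximality argument in the construction of Campana's quotient \cite{Cam81}.

\begin{lem}\label{lem: maximal}
Let $\pi:Y\to X$ be a projective morphism and $D\subset Y$ a smooth non-invariant prime divisor, both defined over $k_0$. Let $p_0\in D$ satisfy $\overline{p_0}=D$, and let $D_x:=D\cap\pi^{-1}(x)$, where $x=\pi(p_0)$. Let $P$ be a tangent subvariety of $D_x$ through $p_0$ of maximal dimension. Then every point of $P$ is transversally generic, and every tangent subvariety of $D_x$ that meets $P$ is contained in $P$.
\end{lem}
\begin{proof}
The point $p_0$ is transversally generic, so the first claim follows from Lemma \ref{lem: propagation}. If the second fails, then there is a tangent curve $\Gamma\subset D_x$ with $\Gamma\not\subset P$ that passes through a point $y\in P$. By Lemma \ref{lem: propagation}, $\Gamma\subset Y^\circ$.

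Let $W$ be the closure over $k_0$ of the point $[P]$ in the Hilbert scheme of $D$. After shrinking $W$ over $k_0$, each member is integral, contained in $Y^\circ$, tangent, and contracted by $\pi$. The universal family $\mathcal P\to W$ is irreducible, and the evaluation map $e:\mathcal P\to D$ is dominant since $p_0\in P$. As $D$ is smooth, each component of $e^{-1}(\Gamma)$ has dimension at least $\dim\mathcal P-\dim D+1\geq1$.

Choose an irreducible curve in $e^{-1}(\Gamma)$ through $([P],y)$. It is not contracted in $W$, because $P\cap\Gamma$ is finite. The members that it parametrizes sweep out an irreducible variety $P'\supset P$ of dimension $\dim P+1$. Each of them meets $\Gamma$, so it lies in $D_x$ and in the leaf containing $\Gamma$. Thus $P'$ is a tangent subvariety of $D_x$, which contradicts the choice of $P$.
\end{proof}

\section{Bergman kernels along the leaves}\label{sec: bergman}

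This section makes no assumption on singularities.

\begin{setup}\label{setup: bergman}
Let $(X,\Ff,B)$ be a foliated triple of rank $r\geq1$ and $\pi:Y\to X$ a projective resolution. We assume and fix the following.
\begin{enumerate}
\item $X$ is a closed subvariety of an affine space with coordinates $w$.
\item $K_{\Ff}=\Div\sigma$ for a rational $r$-form $\sigma$ along $\Ff$, and $K_{\Ff}+B=\sum c_j\Div f_j$ for real numbers $c_j$ and rational functions $f_j$.
\item $z_1,\dots,z_r$ and $h\neq0$ are regular functions such that $\{h\neq0\}\subset X^\circ$, the morphism $\pi$ is an isomorphism over $\{h\neq0\}$, and $\sigma$, the $f_j$, and $(dz_1\wedge\dots\wedge dz_r)|_{\Ff}$ have no zeros or poles there.
\item $\Omega$ is a connected component of the intersection of $X$ with an open ball, and $U:=\Omega\setminus\{h=0\}$.
\end{enumerate}
We regard the Stein manifold $U$ also as an open subset of $Y$. On the leaves of $\Ff|_U$ we have the measure
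$$d\mu:=|\sigma|^2\prod|f_j|^{-2c_j}.$$
\end{setup}

For an $\Rr$-divisor $\Delta=\sum d_i\Delta_i$ on a manifold, let $|\Delta|$ denote the function $\prod|s_i|^{d_i}$, where $s_i$ is a local equation of $\Delta_i$. Up to a smooth positive factor,
\begin{equation}\label{eq: density}
d\mu=|B|^{-2}d\lambda\ \text{ in charts of }X^\circ,\qquad d\mu=|B_Y|^{-2}d\lambda\ \text{ in charts of }Y^\circ.
\end{equation}

Let $\varphi$ be a bounded smooth psh function on $U$. For $y\in U$, let $\widetilde L_y$ be the holonomy cover of the leaf of $\Ff|_U$ through $y$. We choose a lift of $y$ to it, still denoted by $y$, and define
$$u_\varphi(y):=\log\sup\Big\{|g(y)|^2\ \Big|\ g\in\Oo(\widetilde L_y),\ \|g\|_\varphi^2:=\int_{\widetilde L_y}|g|^2e^{-\varphi}d\mu\leq1\Big\}.$$
The cover is Galois, so the choice of lift does not matter.

\begin{lem}\label{lem: psh}
Each $\widetilde L_y$ is Stein, and $u_\varphi$ extends to a psh function on $\Omega$.
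\end{lem}
\begin{proof}
The functions $z=(z_1,\dots,z_r)$ are local coordinates on the leaves of $\Ff|_U$. Let $V\subset U$ be a small polydisc that is a foliation chart with these coordinates on its plaques. For $y\in V$ and $\zeta\in z(V)$, let $\Phi(y,\zeta)$ be the point with coordinates $\zeta$ on the plaque through $y$. Let $\Uu$ be the maximal Riemann domain over $V\times\Cc^r$ to which $\Phi$ continues as a map into $U$. Since $U$ is a closed submanifold of some $\Cc^m$, Theorem \ref{thm: analytic}(1) shows that $\Uu$ is Stein.

Continuing $\Phi$ along a path with $y$ fixed is the same as following a path in the leaf through $y$. Two such paths give the same germ if and only if they have the same endpoint and the same holonomy. So $\widetilde L_y$ is the connected component of the fiber of $\Uu\to V$ that contains $(y,z(y))$. In particular, it is Stein. On the fibers we have $e^{-\varphi}d\mu=e^{-\chi}d\lambda(\zeta)$, where $\chi$ is the sum of $\varphi\circ\Phi$ and a pluriharmonic function on $\Uu$.

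That $u_\varphi$ is psh on $V$ is now Berndtsson's theorem \cite{Ber06}, applied to a Riemann domain. We recall the proof from \cite{GZ15}. If $y_i\to y$, then any connected compact neighborhood of $y$ in $\widetilde L_y$ embeds in $\widetilde L_{y_i}$ for $i\gg0$, compatibly with $\zeta$. So Montel's theorem and Fatou's lemma give upper semicontinuity. Next, take a small embedded disc $t\mapsto y(t)$ in $V$, and let $g\in\Oo(\widetilde L_{y(0)})$ satisfy $\|g\|_\varphi\leq1$ and $g(y(0))\neq0$. Extend $g$ by zero to the other components of the fiber, and then to a function $G=(G_t)$ over the disc by Theorem \ref{thm: analytic}(2). For almost all $t$,
$$u_\varphi(y(t))\geq\log|G_t(y(t))|^2-\log\|G_t\|^2_\varphi.$$
By Jensen's inequality, the mean of the right hand side over $\mathbb D$ is at least $\log|g(y(0))|^2$. So $u_\varphi$ is psh on $U$.

Finally, take a small foliation chart around a point of $\Omega\cap X^\circ$, and let $\Pi$ be the plaque through a point $y\in U$. The set $\Pi\cap U$ is connected and has trivial holonomy, so it embeds in $\widetilde L_y$. Since $B\geq0$, \eqref{eq: density} gives $e^{-\varphi}d\mu\geq c\,d\lambda$ with $c>0$ independent of $\Pi$. Square integrable holomorphic functions on $\Pi\cap U$ extend to $\Pi$, so the mean value inequality shows that $u_\varphi$ is locally bounded above on $\Omega\cap X^\circ$. By Theorem \ref{thm: analytic}(3), it extends first to $\Omega\cap X^\circ$ and then to $\Omega$.
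\end{proof}

We call a point $p\in Y^\circ\cap\pi^{-1}(\Omega)$ \emph{accessible} if $h$ does not vanish identically on a small plaque $\Pi_p$ through $p$. This is an open condition. In this case $\Pi_p\cap U$ lies in a single leaf $L_p$ of $\Ff|_U$, and we embed it in the holonomy cover $\widetilde L_p$. Let $\mathcal H_p$ be the Hilbert space of all $g\in\Oo(\widetilde L_p)$ with $\|g\|_\varphi<\infty$. As a vector space, it does not depend on $\varphi$.

\begin{lem}\label{lem: value}
Let $p$ be accessible. Then every $g\in\mathcal H_p$ extends holomorphically to $\Pi_p$, and
$$u_\varphi(\pi(p))=\log\sup\{|g(p)|^2\mid g\in\mathcal H_p,\ \|g\|_\varphi\leq1\}.$$
\end{lem}
\begin{proof}
Evaluation is a holomorphic map $\Pi_p\cap U\to\mathcal H_p^*$ whose squared norm is $e^{u_\varphi}$. By Lemma \ref{lem: psh} it is locally bounded on $\Pi_p$, so it extends holomorphically. The logarithm of the squared norm of the extension and $u_\varphi\circ\pi$ are both psh on $\Pi_p$. They agree almost everywhere, hence everywhere.
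\end{proof}

From now on, $u$ denotes $u_\varphi$ for $\varphi=|w|^2$.

\begin{prop}\label{prop: one leaf}
Let $x\in\Omega$ satisfy $u(x)>-\infty$. Then $L_p=L_{p'}$ for all accessible points $p,p'\in\pi^{-1}(x)$.
\end{prop}
\begin{proof}
Let $\theta$ be a real smooth function with compact support in $U$. Since $|w|^2$ is strictly psh, $\varphi_\epsilon:=|w|^2+\epsilon\theta$ is psh for small $|\epsilon|$. By Lemma \ref{lem: value},
$$m(\epsilon):=e^{-u_{\varphi_\epsilon}(x)}=\min\{\|g\|^2_{\varphi_\epsilon}\mid g\in\mathcal H_p,\ g(p)=1\},$$
and the left hand side does not involve $p$.

Give $\mathcal H_p$ the inner product defined by $\varphi_0$, and let $\kappa\in\mathcal H_p$ represent evaluation at $p$. Then $\kappa\neq0$, and the minimizer for $\epsilon=0$ is $g_p=\kappa/\|\kappa\|^2$. Write $\|g\|^2_{\varphi_\epsilon}=\langle T_\epsilon g,g\rangle$. The bounded operator $T_\epsilon$ is analytic in $\epsilon$, with $T_0=1$, and $m(\epsilon)=\langle T_\epsilon^{-1}\kappa,\kappa\rangle^{-1}$. Therefore
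$$m'(0)=\langle T_0'g_p,g_p\rangle=-\int_U\theta\,d\nu_p,$$
where $\nu_p$ is the pushforward to $U$ of the measure $|g_p|^2e^{-\varphi_0}d\mu$ on $\widetilde L_p$.

As $\theta$ is arbitrary, $\nu_p=\nu_{p'}$. These are non-zero finite measures carried by $L_p$ and $L_{p'}$. Distinct leaves are disjoint Borel sets, so $L_p=L_{p'}$.
\end{proof}

\section{Non-vanishing of the Bergman kernel}\label{sec: weight}

\subsection{Choice of the leaf}

\begin{setup}\label{setup: main}
Let $(X,\Ff,B)$ and $Z$ be as in Theorem \ref{thm: descent}. We shrink $X$ around the generic point of $Z$ so that Set-up \ref{setup: bergman}(1) and (2) hold, and we make the following choices.

(1) We choose a projective resolution $\pi:Y\to X$ and an effective divisor $A$ on $Y$ such that $\Ff_Y$ is strongly non-dicritical, $H:=\Oo_Y(-A)$ is ample, $\mathcal I_Z\Oo_Y=\Oo_Y(-R)$ is invertible, and $A$, $R$, $B_Y$ are supported on a simple normal crossing divisor $\Sigma$. To get them, start with a smooth projective strongly non-dicritical model $Y_1\to X$. As $X$ is affine and the morphism is birational, an anti-ample divisor on $Y_1$ is linearly equivalent to an effective divisor $A_1$. Now take a log resolution by smooth blow-ups, which is allowed by Lemma \ref{lem: basic}(1). Let $A$ be a large multiple of the pullback of $A_1$ plus an effective divisor that is exceptional and anti-ample over $Y_1$.

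(2) Let $\mathcal S$ be the set of non-invariant components of $\Sigma$ whose image contains $Z$. Their coefficients in $B_Y$ are less than $1$. We fix $t_0>0$ such that the same is true for
$$\Theta:=B_Y+t_0A.$$
By Lemma \ref{lem: basic}(3), a non-invariant divisor with center $Z$ has a generically transverse center on $Y$, so any component of $R$ containing that center belongs to $\mathcal S$. Hence there is a largest $c>0$ such that every member of $\mathcal S$ has coefficient at most $1$ in $\Theta+cR$. We fix $D\in\mathcal S$ with coefficient exactly $1$. Then $D$ is a component of $R$, so $\pi(D)=Z$.

(3) We fix $z_i$ and $h$ as in Set-up \ref{setup: bergman}(3), and a countable algebraically closed field $k_0$ over which all these varieties, maps, functions and foliations are defined. We choose $p_0\in D$ such that $\overline{p_0}=D$ and the leaf $\mathcal L$ of $\Ff_Y|_{Y^\circ}$ through $p_0$ has trivial holonomy. Almost every point of $D$ will do. Indeed, on a transversal, the points with non-trivial holonomy lie in the fixed loci of countably many holomorphic maps different from the identity, and $D$ generically submerses onto the transversal.

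(4) We set $x:=\pi(p_0)$ and $Y_x:=\pi^{-1}(x)$, and choose $\Omega\ni x$ as in Set-up \ref{setup: bergman}(4). We let $P\subset D_x$ be as in Lemma \ref{lem: maximal}. It is a compact analytic subset of $\mathcal L$. We let $M\subset\mathcal L\cap\pi^{-1}(\Omega)$ be a small connected relatively compact neighborhood of $P$ in the manifold $\mathcal L$.
\end{setup}

The point $x$ is generic in $Z$ over $k_0$. So by Lemma \ref{lem: generic plaque}, every transversally generic point of $Y_x$ is accessible, and the components of $\Sigma$ through it belong to $\mathcal S$. After shrinking $M$, only members of $\mathcal S$ meet $M$, and they cut out a normal crossing divisor on it. In particular,
\begin{equation}\label{eq: klt}
\big(M,(\Theta+c'R)|_M\big)\text{ is sub-klt for }0\leq c'<c.
\end{equation}

\subsection{A weight with compact non-klt locus}

An \emph{admissible product} is a finite formal product $\fa=\prod\fa_i^{\gamma_i}$ of ideal sheaves on $Y$ cosupported in $\pi^{-1}(Z)$, with real exponents $\gamma_i>0$, together with integers $m_i\geq0$ such that each $\fa_i\otimes H^{m_i}$ is globally generated and $\sum\gamma_im_i<t_0$. We call this sum the \emph{cost} of $\fa$. Let $N(\fa)\subset M$ be the non-klt locus of $(M,\Theta|_M,\fa|_M)$. It is the closed analytic set where $|\Theta|^{-2}|\fa|^{-2}d\lambda$ is not locally integrable. This makes sense by Lemma \ref{lem: generic plaque}(1).

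\begin{prop}\label{prop: weight}
There is an admissible product $\fa$ such that $N(\fa)$ meets $P$ and is contained in $P$ near $P$.
\end{prop}
\begin{proof}
We say that a Zariski closed set $Q\subset D_x$ is \emph{attained} if there is an admissible product $\fa$ such that $N(\fa)$ meets $P$ and is contained in $Q$ near $P$.

\medskip

\noindent\textit{Step 1. The set $D_x$ is attained.} Let $d>0$ be the coefficient of $D$ in $R$. Choose $m$ such that $H^m$ and $\mathcal I_D\otimes H^m$ are globally generated. For $0<\epsilon<1$ and a positive integer $\ell$, set
$$\fa:=\Oo_Y(-R)^{(1-\epsilon)c}\cdot(\mathcal I_D+\fm_x^\ell\Oo_Y)^{2\epsilon cd}.$$
The first ideal is globally generated, and the second becomes so after twisting by $H^m$. The cost is thus $2\epsilon cdm$, and we fix $\epsilon$ so that it is less than $t_0$. By \eqref{eq: klt}, $N(\fa)\subset D_x$.

Choose coordinates on $M$ at $p_0$, the first of which defines $D\cap M$. The monomial valuation with weights $(\ell,1,\dots,1)$ has log discrepancy at most $\epsilon cd\ell+(r-1)-2\epsilon cd\ell$. This is negative for $\ell\gg0$, so $p_0\in N(\fa)$.

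\medskip

\noindent\textit{Step 2. Reduction to a non-algebraic center.} Let $Q$ be a minimal attained set, with corresponding product $\fa$. It suffices to show that $Q\subset P$. Since $P$ is compact and $(M,\Theta|_M)$ is sub-klt, we may replace $\fa$ by $\fa^\tau$, where $\tau\in(0,1]$ is its log canonical threshold along $P$. After shrinking $M$, the triple $(M,\Theta|_M,\fa|_M)$ is sub-lc, and
\begin{equation}\label{eq: empty}
N(\fa^{1-\epsilon})=\emptyset\quad\text{for }0<\epsilon<1.
\end{equation}

Finitely many irreducible components of $N(\fa)$ meet $P$. By minimality, $Q$ is the union of their Zariski closures. Suppose that an irreducible component $Q_1$ of $Q$ is not contained in $P$. It is the Zariski closure of a component $V$ of $N(\fa)$ that contains a point $p\in P$. If $\dim V=\dim Q_1$, then $Q_1$ is tangent, which contradicts Lemma \ref{lem: maximal}. So
$$\dim V<\dim Q_1.$$

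\medskip

\noindent\textit{Step 3. Cutting down.} On a log resolution of $(M,\Theta|_M,\fa|_M)$, choose a prime divisor $E$ of log discrepancy $0$ with image $V$, and a point of $E$ above $p$. Take coordinates at this point that are adapted to the normal crossing divisor, the first of which defines $E$. Let $v_\ell$ be the monomial valuation with weights $(\ell,1,\dots,1)$. Its center on $M$ is $p$, and its log discrepancy is a number $C$ independent of $\ell$.

Choose $\delta>0$ such that the cost of $\fa$ is less than $t_0-\delta$, and a positive integer $b$ with $b\delta>C$. As $m\to\infty$, the dimension of $H^0(Q_1,H^m)$ grows like $m^{\dim Q_1}$, while the length of $\Oo_{V,p}/\fm_p^{bm}$ is $O(m^{\dim V})$. So for $m\gg0$ there is a non-zero section of $H^m|_{Q_1}$ whose germ on $V$ at $p$ lies in $\fm_p^{bm}$. For $m\gg0$ it lifts to a section $s\in H^0(Y,H^m)$, and $\mathcal I_Q\otimes H^m$ is globally generated.

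Let $\fb$ be the ideal generated by $\mathcal I_Q$ and $s$. Then $\fb\otimes H^m$ is globally generated, so
$$\fa':=\fa^{1-\epsilon}\cdot\fb^{\delta/m}$$
is admissible for $0<\epsilon<1$. In $\Oo_{M,p}$ we have $\fb\subset\mathcal I_V+\fm_p^{bm}$, and hence $v_{bm}(\fb)\geq bm$. The log discrepancy of $v_{bm}$ with respect to $(M,\Theta|_M,\fa'|_M)$ is therefore at most
$$C+\epsilon\,v_{bm}(\fa)-b\delta.$$
This is negative for small $\epsilon$, so $p\in N(\fa')$. By \eqref{eq: empty}, $N(\fa')\subset Q\cap\{s=0\}$. Thus a proper closed subset of $Q$ is attained, a contradiction.
\end{proof}

\subsection{A square integrable function}

\begin{prop}\label{prop: nonvanishing}
In Set-up \ref{setup: main}, we have $u(x)>-\infty$.
\end{prop}
\begin{proof}
Let $\fa=\prod\fa_i^{\gamma_i}$ be as in Proposition \ref{prop: weight}, with cost $t<t_0$. We add a factor $\fa_0=\Oo_Y$, with $m_0>0$ such that $H^{m_0}$ is very ample over $X$, and with $\gamma_0:=(t_0-t)/m_0$. Global sections of $\fa_i\otimes H^{m_i}\subset\Oo_Y$ are regular functions on $X$. Choose finitely many generating sections $h_{ij}$, defining an embedding over $X$ when $i=0$, and set
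$$\psi:=|w|^2+\sum_{i\geq0}\gamma_i\log\sum_j|h_{ij}|^2.$$
Then $\psi$ is psh and bounded above on $\Omega$. The term $|w|^2$ and the term with $i=0$ give a K\"ahler form $\omega$ on $Y$ with $i\partial\bar\partial\psi\geq\omega$. By \eqref{eq: density}, locally on $M$ the measure $e^{-\psi}d\mu$ is comparable to $|\Theta|^{-2}|\fa|^{-2}d\lambda$.

Fix $p\in N(\fa)\cap P$. The leaf $L:=L_p$ of $\Ff|_U$ is an open subset of $\mathcal L$ and contains $M\cap U$. It has trivial holonomy, so it is Stein by Lemma \ref{lem: psh}. Choose a smooth function $\rho$ on $\mathcal L$ with compact support in $M$, equal to $1$ near $P$, such that the support of $\bar\partial\rho$ does not meet $N(\fa)$. Then $\int_L|\bar\partial\rho|_\omega^2e^{-\psi}d\mu<\infty$. By Theorem \ref{thm: analytic}(4), there is a function $v$ on $L$ such that $g:=\rho-v$ is holomorphic and
\begin{equation}\label{eq: v}
\int_L|v|^2e^{-\psi}d\mu<\infty.
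\end{equation}

Since $\psi$ is bounded above, $v\in L^2(d\mu)$. Since $B_Y\leq\Theta$, \eqref{eq: klt} gives $\rho\in L^2(d\mu)$. So $g\in\mathcal H_p$, and $g$ extends holomorphically across $p$ by Lemma \ref{lem: value}. Near $p$ we have $v=1-g$, and $e^{-\psi}d\mu$ is not integrable there. Hence \eqref{eq: v} forces $g(p)=1$. By Lemma \ref{lem: value}, $u(x)>-\infty$.
\end{proof}

\section{Proofs of Theorems \ref{thm: dlt}, \ref{thm: descent} and \ref{thm: canonical}}\label{sec: proofs}

\begin{proof}[Proof of Theorem \ref{thm: descent}]
We use Set-up \ref{setup: main}. Let $y\in Y_x$ be transversally generic. Then all points near $y$ are accessible. By Propositions \ref{prop: nonvanishing} and \ref{prop: one leaf}, the plaques through the points of $Y_x$ near $y$ all belong to one leaf. So there are only countably many of them, and the connected germ of $Y_x$ at $y$ lies in a single plaque. Thus each irreducible component of $Y_x$ through $y$ is tangent, and all its points are transversally generic by Lemma \ref{lem: propagation}.

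The fiber $Y_x$ is connected and contains $p_0$. It follows that all its points are transversally generic, and that $Y_x$ is a compact analytic subset of $\mathcal L$.

Take a submersion to $\Cc^q$ that defines $\Ff_Y$ near $p_0$, and continue it along paths in $Y_x$. Since $\mathcal L$ has trivial holonomy, we get a submersion $f$ that defines $\Ff_Y$ on a neighborhood of $Y_x$. As $\pi$ is proper and birational and $X$ is normal, $f$ descends to a first integral near $x$. The proof of Lemma \ref{lem: basic}(2) gives $\dim Z\geq q$. This proves (1).

The form $df_1\wedge\dots\wedge df_q$ generates $\Oo_Y(K_Y-K_{\Ff_Y})$ near $Y_x$. So it generates $\Oo_X(K_X-K_{\Ff})$ near $x$ in codimension one, hence everywhere by reflexivity. Therefore $K_X-K_{\Ff}$ is Cartier at $x$, with pullback $K_Y-K_{\Ff_Y}$, and
$$K_Y+B_Y=\pi^*(K_X+B)$$
near $Y_x$. The components of $\Sigma$ that meet $Y_x$ belong to $\mathcal S$, so their coefficients in $B_Y$ are less than $1$. This proves (2).
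\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: dlt}]
We may assume that $X$ is affine. We perturb the boundary as in \cite[Proposition 2.43]{KM98}. Let $\pi:Y\to X$ be as in Definition \ref{defn: dlt}, and let $S:=\lfloor B\rfloor$.

Let $E$ be a non-invariant divisor over $X$. By Lemma \ref{lem: basic}(3), its center on $Y$ lies in no invariant divisor, and $a(E,\Ff,B)=a(E,Y,B_Y)$. Hence $a(E,\Ff,B)\geq-1$. If equality holds, then this center is a stratum of the strict transform of $S$. There are finitely many such strata. By the normal crossing condition, $\pi$ is an isomorphism at their generic points, so $\Oo_X(S)$ is invertible at the images of these points. Since $X$ is affine, there is an effective divisor $S'\sim S$ that contains none of these images.

Write $S-S'=\Div g$, and set $B':=B-\epsilon\Div g$ for $0<\epsilon<1$. Then $(X,\Ff,B')$ is a foliated triple, and
$$a(E,\Ff,B')=a(E,\Ff,B)+\epsilon\ord_Eg.$$
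For non-invariant $E$ with $a(E,\Ff,B)=-1$, we have $\ord_Eg>0$. Take a log resolution $Y'$ of $(X,B+S')$ that dominates $Y$. For small $\epsilon$, all non-invariant components of $B'_{Y'}$ have coefficient less than $1$. By Lemma \ref{lem: basic}(1) and (3), it follows that $a(E,\Ff,B')>-1$ for every non-invariant divisor $E$ over $X$.

By Theorem \ref{thm: descent}, $\Ff$ is strongly non-dicritical. By Lemma \ref{lem: basic}(2), it is non-dicritical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: canonical}]
In both cases $\Ff$ has a strongly non-dicritical model, by assumption or by Lemma \ref{lem: models}. Now apply Theorem \ref{thm: descent} with $B=0$.
\end{proof}

\begin{thebibliography}{CHLX23}

\bibitem[ACSS21]{ACSS21} F. Ambro, P. Cascini, V. V. Shokurov, and C. Spicer, \textit{Positivity of the moduli part}, arXiv:2111.00423.

\bibitem[AS95]{AS95} U. Angehrn and Y.-T. Siu, \textit{Effective freeness and point separation for adjoint bundles}, Invent. Math. \textbf{122} (1995).

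\bibitem[Ber06]{Ber06} B. Berndtsson, \textit{Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains}, Ann. Inst. Fourier \textbf{56} (2006).

\bibitem[BM16]{BM16} F. Bogomolov and M. McQuillan, \textit{Rational curves on foliated varieties}, in: Foliation theory in algebraic geometry, Springer, 2016.

\bibitem[Bos01]{Bos01} J.-B. Bost, \textit{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES \textbf{93} (2001).

\bibitem[Bru03]{Bru03} M. Brunella, \textit{Subharmonic variation of the leafwise Poincar\'e metric}, Invent. Math. \textbf{152} (2003).

\bibitem[Cam81]{Cam81} F. Campana, \textit{Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact}, Invent. Math. \textbf{63} (1981).

\bibitem[Can04]{Can04} F. Cano, \textit{Reduction of the singularities of codimension one singular foliations in dimension three}, Ann. of Math. \textbf{160} (2004).

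\bibitem[CS21]{CS21} P. Cascini and C. Spicer, \textit{MMP for co-rank one foliations on threefolds}, Invent. Math. \textbf{225} (2021).

\bibitem[CS26a]{CS26a} P. Cascini and C. Spicer, \textit{Recent progress on the Minimal Model Program for foliations}, arXiv:2604.09027.

\bibitem[CS26b]{CS26b} P. Cascini and C. Spicer, \textit{MMP for smooth co-rank one foliations}, arXiv:2610.16727.

\bibitem[CC23]{CC23} C.-W. Chang and Y.-A. Chen, \textit{On toric foliated pairs}, arXiv:2308.05053.

\bibitem[CHLX23]{CHLX23} G. Chen, J. Han, J. Liu, and L. Xie, \textit{Minimal model program for algebraically integrable foliations and generalized pairs}, arXiv:2309.15823.

\bibitem[Dem82]{Dem82} J.-P. Demailly, \textit{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982).

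\bibitem[GR56]{GR56} H. Grauert and R. Remmert, \textit{Plurisubharmonische Funktionen in komplexen R\"aumen}, Math. Z. \textbf{65} (1956).

\bibitem[GZ15]{GZ15} Q. Guan and X. Zhou, \textit{A solution of an $L^2$ extension problem with an optimal estimate and applications}, Ann. of Math. \textbf{181} (2015).

\bibitem[Ily72]{Ily72} Yu. S. Ilyashenko, \textit{Foliations by analytic curves}, Mat. Sb. \textbf{88} (1972).

\bibitem[JP00]{JP00} M. Jarnicki and P. Pflug, \textit{Extension of holomorphic functions}, de Gruyter, 2000.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[MP13]{MP13} M. McQuillan and D. Panazzolo, \textit{Almost \'etale resolution of foliations}, J. Differential Geom. \textbf{95} (2013).

\bibitem[Sei68]{Sei68} A. Seidenberg, \textit{Reduction of singularities of the differential equation $A\,dy=B\,dx$}, Amer. J. Math. \textbf{90} (1968).

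\end{thebibliography}

\end{document}
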